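\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\newcommand{\Gm}{\mathbf G_{\rm m}}
\newcommand{\IZ}{\mathbf Z}
\newcommand{\IQ}{\mathbf Q}
\newcommand{\IR}{\mathbf R}
\newcommand{\IC}{\mathbf C}
\newcommand{\IP}{\mathbf P}
\newcommand{\Qbar}{\overline{\mathbf Q}}
\newcommand{\Xs}{X^{{\rm oa},[s]}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Height Upper Bounds with Small Exponents on Algebraic Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper is about how the Bounded Height Theorem for a subvariety $X\subset\Gm^n$ depends on the degree of $X$. The known exponent of the degree grows faster than exponentially in $n$. We lower it to $n^2-1$, and to $n-1$ on a dense open subset of $X$. We also determine the exact exponent that governs how far the algebraic subgroups in the theorem may be thickened. The appendix contains the examples behind our lower bounds.

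\section{Earlier Results}

Throughout, $G=\Gm^n$ is embedded in $\IP^n$ by $p\mapsto[1:p_1:\cdots:p_n]$, and $h(p)$ is the absolute logarithmic Weil height. Let $X\subset G$ be an irreducible closed subvariety. We write $\deg(X)$ for the degree of its closure. If $X$ is defined over $\Qbar$, then $h(X)$ is Philippon's height \cite{Ph95} of the closure, as in \cite{Hab17}.

For an integer $s$, let $G^{[s]}$ be the union of the algebraic subgroups of codimension at least $s$. Let $\Xs$ be the set of $p\in X(\IC)$ such that
\begin{equation}\label{eq:oa}
\dim_p(X\cap pT)\le\max\{0,\dim T-(n-s)\}\quad\text{for all subtori }T\subset G.
\end{equation}
This is the complement of the $s$-anomalous locus of \cite{Hab17}. For $s=\dim X$ it is written $X^{\rm oa}$.

Bombieri, Masser, and Zannier \cite{BMZ99} showed that the height is bounded on $X^{\rm oa}\cap G^{[1]}$ when $X$ is a curve. Bombieri and Zannier \cite{Za} treated subgroups of dimension one. Habegger \cite{Hab08} gave an explicit bound for subgroups of dimension $m$ with $m\dim X<n$. In complementary dimension this condition allows only curves and hypersurfaces. In \cite{BMZ07}, Bombieri, Masser, and Zannier proved that $X^{\rm oa}$ is Zariski open and conjectured that $X^{\rm oa}\cap G^{[\dim X]}$ always has bounded height. Habegger \cite{Hab09} proved the conjecture, and K\"uhne \cite{Ku} extended the result to semiabelian varieties. Habegger also obtained an explicit bound.

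\begin{theorem}[Habegger {\cite[Theorem 11]{Hab17}}]\label{thm:hab}
Let $X$ be defined over $\Qbar$ and of dimension $r$, and put $C=(600n^7(2n)^{n^2})^r$. Every $p\in\Xs(\Qbar)\cap G^{[s]}$ satisfies $h(p)\le(2\deg(X))^C(1+h(X))$.
\end{theorem}

His full statement also bounds the degree and height of a closed set outside of which the inequality holds. Most of the size of $C$ comes from an explicit \L ojasiewicz inequality, used to quantify Ax's Theorem \cite{Ax}, and from a descent in which exponents are multiplied. Orr \cite{Orr} recently found better numerical bounds for points of small degree in $G^{[2]}$ on certain lines. We know of no improvement of Theorem \ref{thm:hab} for general $X$.

\section{New Height Bounds}

For a vector subspace $V\not=0$ of $\IQ^n$ and $p\in G(\Qbar)$ we set
\[
h_V(p)=\sup\{h(p^u)/|u|_\infty;\ u\in V\cap\IZ^n,\ u\not=0\}.
\]
By Kronecker's Theorem, $p\in G^{[s]}$ if and only if $h_V(p)=0$ for some $V$ of dimension $s$.

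The cases $r=0$, $s<r$, and $s\ge n$ of Theorem \ref{thm:hab} are trivial. From now on we fix integers $1\le r\le s\le n-1$ and set
\[
m=n-s,\qquad e=m+r\le n.
\]
In the main case $s=r$ we have $e=n$. Here is our principal result.

\begin{theorem}\label{thm:main}
There is an effectively computable $c=c(n)$ with the following property. Let $X\subset G$ be an irreducible closed subvariety of dimension $r$ defined over $\Qbar$. If $p\in\Xs(\Qbar)$ and if $V\subset\IQ^n$ has dimension $s$, then
\begin{equation}\label{eq:main}
h(p)\le c\deg(X)^{e}\,h_V(p)+c\deg(X)^{r(e+1)}\,h(X).
\end{equation}
In particular, all $p\in\Xs(\Qbar)\cap G^{[s]}$ satisfy
\[
h(p)\le c\deg(X)^{r(e+1)}h(X)\le c\deg(X)^{n^2-1}h(X).
\]
\end{theorem}

For a surface in $\Gm^4$ and $s=2$ the exponent is $10$, whereas Theorem \ref{thm:hab} gives more than $10^{42}$. On a dense open set the exponent becomes linear in $n$.

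\begin{theorem}\label{thm:generic}
Let $X$ be as in Theorem \ref{thm:main} with $\Xs\not=\emptyset$. There is a dense Zariski open $U\subset X$ such that
\[
h(p)\le c\deg(X)^{e}\,h_V(p)+c\deg(X)^{e-1}\,h(X)
\]
for all $p\in U(\Qbar)$ and all $V$ of dimension $s$. Again $c=c(n)$ is effectively computable.
\end{theorem}

In the other direction we prove the following.

\begin{theorem}\label{thm:lower}
For all $n,r,s$ as above there are $c'>0$ and irreducible $X\subset G$ over $\Qbar$, of dimension $r$ and of arbitrarily large degree, with two properties.
\begin{enumerate}
\item[(i)] For some $V$ of dimension $s$ there are $p\in\Xs(\Qbar)$ of arbitrarily large height with $h(p)\ge c'\deg(X)^e\,h_V(p)$.
\item[(ii)] For some translate $Y$ of $X$ there is $p\in Y^{{\rm oa},[s]}(\Qbar)\cap G^{[s]}$ with $h(p)\ge c'\deg(Y)^{e-1}h(Y)$.
\end{enumerate}
\end{theorem}

So the first exponent in (\ref{eq:main}) is optimal for every $n,r,s$. To interpret it, consider the points $ab\in\Xs$ with $a\in G^{[s]}$ and $h(b)\le\epsilon h(a)$. They satisfy $h_V(ab)\le nh(b)$ for a suitable $V$. Hence they have bounded height when $\epsilon$ is a small multiple of $\deg(X)^{-e}$. The examples in the appendix show that this fails for a large multiple.

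We do not determine the best value of the second exponent in (\ref{eq:main}). Our results place it between $e-1$ and $r(e+1)$.

\begin{question}
Does the inequality of Theorem \ref{thm:generic} hold on all of $\Xs$?
\end{question}

We also do not compute $c(n)$ or estimate the degree and height of the anomalous locus. In the range $rm<n$ we claim no improvement on the height bound of \cite{Hab08}.

The proof uses neither Ax's Theorem nor a \L ojasiewicz inequality. It has four steps.

{\bf Step I:} A convex body attaches successive minima to the equations of a curve $C$. In Section \ref{sec:hilbert} we bound their product by the degree of $C$. For the usual degree, such a converse to B\'ezout's Theorem is due to Chardin and Philippon \cite{CP} and to Walsh \cite{Wa}. We need it uniformly for very thin bodies, and we get it by averaging Hilbert functions over translates.

{\bf Step II:} In Section \ref{sec:torus} we show that any component of an intersection $Z\cap U$ moves in a family parametrized by a subtorus. The degree of the family is bounded by the product of the degrees of $Z$ and $U$. These two degrees may be measured with unrelated bodies.

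{\bf Step III:} In Section \ref{sec:degree} we prove the analog of (\ref{eq:main}) for degrees of curves $C\subset X$. If the monomials with exponent in $V$ have small degree on $C$, then Step I yields equations for $C$ whose supports are nearly parallel to $V$. Step II compares them with the equations of low degree and produces an anomalous subvariety.

{\bf Step IV:} Yuan's arithmetic version of Siu's inequality now gives Theorem \ref{thm:generic}. For Theorem \ref{thm:main} we cut $X$ down to the point $p$ using Siegel's Lemma. The estimate of Step III holds with one constant on all subvarieties through $p$. So exponents are added in the descent, not multiplied.

\section{Notation}\label{sec:notation}

Constants implied by $\ll$, $\gg$, and $\asymp$ are effectively computable and depend only on $n$. Subvarieties are closed, and they are defined over $\IC$ unless heights are involved. A \emph{polynomial} is a Laurent polynomial. We abbreviate $d=\deg(X)$.

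\subsection{Polytopes and Degrees}

Polytopes in $\IR^n$ have rational vertices. A \emph{body} is a polytope with non-empty interior that is symmetric about the origin. A polynomial has \emph{type} $Q$ if its support lies in a translate of the polytope $Q$. The translation can be taken rational. An irreducible subvariety is \emph{$Q$-defined} if it is a component of the common zero set of some polynomials of type $Q$.

Let $Q$ be a symmetric polytope of dimension $k$. Choose vertices $u_1,\dots,u_k$ that span a parallelepiped of maximal volume. Cramer's rule gives
\begin{equation}\label{eq:cramer}
Q\subset[-u_1,u_1]+\cdots+[-u_k,u_k].
\end{equation}

Polytopes $Q_1,\dots,Q_k$ determine nef $\IQ$-divisors on a suitable projective toric compactification of $G$. If $Y\subset G$ is irreducible of dimension $k$, then $(Q_1\cdots Q_k\cdot Y)$ denotes their intersection number with the closure of $Y$. It is non-negative and symmetric. In each $Q_i$ it is linear for Minkowski sums, invariant under translation, and monotone for inclusion. We set
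\[
B=[-1,1]^n.
\]
Then $(B^k\cdot Y)\asymp\deg(Y)$, and $(Q^n\cdot G)=n!\vol(Q)$ for any $Q$. If $f$ has type $Q$ and does not vanish on $Y$, then each component $Y'$ of $Y\cap\{f=0\}$ satisfies B\'ezout's inequality
\begin{equation}\label{eq:bezout}
(Q_1\cdots Q_{k-1}\cdot Y')\le(QQ_1\cdots Q_{k-1}\cdot Y).
\end{equation}

We often use the following procedure. Let $C\subset Y$ be irreducible and let $f_1,\dots,f_l$ vanish on $C$. To \emph{cut $Y$ along $C$} by this list is to set $Y_0=Y$ and to choose successively a component $Y_j\supset C$ of $Y_{j-1}\cap\{f_j=0\}$. The index $j$ is \emph{idle} if $Y_j=Y_{j-1}$. Otherwise it is \emph{active}, the dimension drops by one, and (\ref{eq:bezout}) applies.

Given $V\subset\IQ^n$ of dimension $s$ and an integer $N\ge1$, we put
\begin{equation}\label{eq:K}
P=B\cap(V\otimes\IR),\qquad K=B+NP.
\end{equation}
Then $B\subset K\subset2NB$ and $\vol(K)\gg N^s$.

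\subsection{Heights}

The divisor of a polytope carries a canonical adelic metric, which is nef. We refer to \cite{BPS,MS} for this theory. For $Y$ irreducible of dimension $k$ over $\Qbar$ we obtain an absolute height $h(Q_0,\dots,Q_k;Y)\ge0$. Like the degree it is symmetric, multilinear, invariant under translation, and monotone. For a point it equals
\[
h_Q(p)=\sum_vn_v\max_{u\in Q}\langle u,\log|p|_v\rangle.
\]
Here $v$ runs over the places of a number field $F$ and $n_v=[F_v:\IQ_v]/[F:\IQ]$. From the definitions and (\ref{eq:cramer}) we get
\begin{equation}\label{eq:compare}
h(p)\le h_B(p)\le2nh(p),\qquad h_P(p)\le2s\,h_V(p).
\end{equation}

For a polynomial $f\not=0$ let $h(f)=\sum_vn_v\log|f|_v\ge0$. The norm $|f|_v$ is the sum of the absolute values of the coefficients if $v$ is infinite, and their maximum otherwise. In the situation of (\ref{eq:bezout}) we have
\begin{equation}\label{eq:abezout}
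h(Q_1,\dots,Q_k;Y')\le h(Q,Q_1,\dots,Q_k;Y)+h(f)(Q_1\cdots Q_k\cdot Y).
\end{equation}
This follows from the recursive definition of heights. Indeed, $f$ is a section for its Newton polytope whose $v$-adic norm is at most $|f|_v$, and all components of its divisor have non-negative height.

Let $h_2$ be the height on $G(\Qbar)$ with the Euclidean norm at the infinite places. Then
\[
\max\{h,\tfrac12\log(n+1)\}\le h_2\le h+\tfrac12\log(n+1).
\]
By Zhang's inequality \cite{Zh1,Zh2}, the essential minimum of $h_2$ on $X$ lies between $h(X)/((r+1)d)$ and $h(X)/d$. For a body $Q$, the same theorem bounds $h(Q^{r+1};X)$ by $(r+1)(Q^r\cdot X)$ times the essential minimum of $h_Q$. Therefore
\begin{equation}\label{eq:zhang}
d\ll h(X),\qquad h(Q^{r+1};X)\ll t\,(Q^r\cdot X)\,h(X)/d\quad\text{if }Q\subset tB.
\end{equation}

\section{Hilbert Functions and Successive Minima}\label{sec:hilbert}

\subsection{An Averaged Hilbert Function}

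Let $H(Q;Y)$ be the dimension of the space of functions on $Y$ spanned by the $x^u$ with $u\in Q\cap\IZ^n$. We define
\[
\overline H(Q;Y)=\int_{[0,1]^n}H(Q+\xi;Y)\,d\xi.
\]
This is monotone in $Q$ and invariant under translating $Q$.

We need two estimates for the Hilbert function $H_{Y'}$ of a reduced subvariety $Y'\subset\IP^n$ of pure dimension $k$. Chardin \cite{Ch} proved
\begin{equation}\label{eq:chardin}
H_{Y'}(\nu)\le\deg(Y')\binom{\nu+k}{k}.
\end{equation}
Suppose that $Y'$ is a union of components of the zero set of some forms of degree at most $\delta$, and put $\nu_0=(n-k)(\delta-1)$. Chardin and Philippon \cite[Corollaire 3]{CP} proved
\begin{equation}\label{eq:cp}
H_{Y'}(\nu)\ge\deg(Y')\binom{\nu-\nu_0+k}{k}\quad\text{for }\nu>\nu_0.
\end{equation}

We call $f_1,\dots,f_a$ \emph{transversal along} an irreducible $Y$ if they vanish on $Y$ and have independent differentials at a general point of $Y$. Their zero set then has exactly one component that contains $Y$, and we denote it by $Z(f_1,\dots,f_a)$. It has codimension $a$ and is smooth at a general point of $Y$. For $a=0$ it is $G$.

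\begin{lemma}\label{lem:hilbert}
Let $Q$ be a body and let $Y\subset G$ be irreducible of dimension $k\ge1$.
\begin{enumerate}
\item[(i)] We have $\overline H(Q;Y)\ll(Q^k\cdot Y)$.
\item[(ii)] If $Y$ is $Q$-defined, then $\overline H(4n^2Q;Y)\gg(Q^k\cdot Y)$.
\item[(iii)] If $Y$ is $Q$-defined, then there are $n-k$ polynomials of type $2n^2Q$ that are transversal along $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u_1,\dots,u_n$ as in (\ref{eq:cramer}), and let $S$ be the simplex with vertices $0,u_1,\dots,u_n$. Then $S\subset Q$, and $Q$ lies in a translate of $2nS$. So $(S^k\cdot Y)\asymp(Q^k\cdot Y)$.

If $\ell$ is sufficiently divisible, the lattice $M=\sum_i\IZ u_i/\ell$ contains $\IZ^n$, say with index $g$. This inclusion defines an isogeny $\pi:G'\to G$ of degree $g$. The characters $x^{u_i/\ell}$ embed $G'$ in $\IP^n$. Let $Y'$ be the closure of $\pi^{-1}(Y)$. It is reduced and of pure dimension $k$. The projection formula gives $\ell^k\deg(Y')=g(S^k\cdot Y)$.

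The coordinate ring of $\pi^{-1}(Y)$ is $\bigoplus_{\xi\in M/\IZ^n}x^\xi\,\IC[Y]$. So for an integer $t\ge1$,
\[
\frac1gH_{Y'}(t\ell)=\frac1g\sum_{\xi\in M/\IZ^n}H(tS-\xi;Y).
\]
This is a Riemann sum for a bounded function that is locally constant outside a locally finite union of hyperplanes. It tends to $\overline H(tS;Y)$ as $\ell\to\infty$. Now (\ref{eq:chardin}) with $t=2n$ yields (i).

Suppose that $Y$ is $Q$-defined, and fix finitely many equations that show this. For sufficiently divisible $\ell$, their pull-backs become forms of degree $\delta=2n\ell$ after multiplying by characters of $G'$ and homogenizing. So (\ref{eq:cp}) with $t=4n^2$ yields (ii).

For (iii) we may assume $k<n$. Fix $\ell$, and let $\mathfrak a$ be the ideal sheaf on $\IP^n$ generated by these forms. It is invariant under $\ker\pi$, which permutes the components of $Y'$ transitively. Let $\tau\le n$ be the log canonical threshold of $\mathfrak a$ at their generic points. At the threshold a multiplier ideal is non-trivial and radical. So $\mathcal J=\mathcal J(\mathfrak a^\tau)$ agrees with the ideal of $Y'$ at these points. By Nadel vanishing and Castelnuovo--Mumford regularity \cite[Section 9.4]{La}, the sheaf $\mathcal J(n\delta)$ is globally generated. Its space of sections is spanned by eigenvectors for $\ker\pi$. Each eigenvector is a character of $G'$ times the pull-back of a polynomial of type $(n\delta/\ell)S=2n^2S$. As $\pi$ is \'etale, $n-k$ of these polynomials are transversal along $Y$.
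\end{proof}

\subsection{Successive Minima}

Let $Y\subset G$ be irreducible of positive dimension. We write $I(Y,Q)$ for the set of polynomials of type $Q$ that vanish on $Y$. Let $\rho(Y,Q)$ be the largest number of them that are transversal along $Y$. Jacobian matrices are always formed with invariant derivations, which do not enlarge supports. So a minor of size $b$ in the Jacobian matrix of polynomials of type $Q$ has type $bQ$.

The pigeonhole argument in the next proof is familiar from zero estimates \cite{Ph86}.

\begin{lemma}\label{lem:stable}
Let $Q$ be a body and $A\ge1$ an integer. There is an integer $1\le t\le(2n^3A)^{n+1}$ with the following property. If $a=\rho(Y,tQ)$ and if $f_1,\dots,f_a\in I(Y,tQ)$ are transversal along $Y$, then all of $I(Y,AtQ)$ vanishes on $Z(f_1,\dots,f_a)$.
\end{lemma}

\begin{proof}
Put $Q_i=(2n^3A)^iQ$. Let $\kappa_i$ be the least codimension of a component containing $Y$ of the zero set of $I(Y,Q_i)$. The $\kappa_i$ are non-decreasing, so $\kappa_i=\kappa_{i+1}=a$ for some $i\le n$ and some $a$.

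Choose a component $Z\supset Y$ of codimension $a$ of the zero set of $I(Y,Q_{i+1})$. It is also a component of the zero set of $I(Y,Q_i)$. Lemma \ref{lem:hilbert}(iii) gives $a$ polynomials of type $2n^2Q_i$ that are transversal along $Z$. Some Jacobian minor of size $a$ does not vanish on $Z$. It has type $Q_{i+1}$, so it does not vanish on $Y$ either. Hence $\rho(Y,tQ)\ge a$ for $t=2n^2(2n^3A)^i$. Equality holds because $\rho(Y,tQ)\le\kappa_{i+1}$.

Finally, $AtQ\subset Q_{i+1}$. An element of $I(Y,AtQ)$ that does not vanish on $Z(f_1,\dots,f_a)$ would force $\kappa_{i+1}>a$.
\end{proof}

Now let $C\subset G$ be an irreducible curve. The \emph{minima} $\lambda_1\le\cdots\le\lambda_{n-1}$ of $C$ for a body $Q$ are given by
\[
\lambda_j=\min\{\lambda>0;\ \rho(C,\lambda Q)\ge j\}.
\]
They exist and are positive rational numbers. Indeed, for bounded $\lambda$ only finitely many supports occur up to translation, and for small $\lambda$ only monomials occur. We can choose $f_j\in I(C,\lambda_jQ)$ one after the other so that $f_1,\dots,f_{n-1}$ are transversal along $C$. We call them \emph{minimal equations}.

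\begin{lemma}\label{lem:minima}
We have $\vol(Q)\,\lambda_1\cdots\lambda_{n-1}\ll(Q\cdot C)$.
\end{lemma}

\begin{proof}
Let $Z_j=Z(f_1,\dots,f_j)$, so that $Z_0=G$ and $Z_{n-1}=C$. We prove
\[
\vol(Q)\,\lambda_1\cdots\lambda_j\ll(Q^{n-j}\cdot Z_j)
\]
by induction on $j$. The case $j=0$ is clear.

For $j\ge1$ apply Lemma \ref{lem:stable} with $A=4n^2$ to the body $\frac12(2n^3A)^{-n-1}\lambda_jQ$. We obtain $\lambda$ with $\lambda_j\ll\lambda<\lambda_j$ such that all of $I(C,4n^2\lambda Q)$ vanishes on $Z_a$, where $a=\rho(C,\lambda Q)<j$. So the same polynomials of type $4n^2\lambda Q$ vanish on $Z_a$ and on $Z_j$. Since $Z_a$ is $\lambda Q$-defined, Lemma \ref{lem:hilbert} gives
\[
\lambda^{n-a}(Q^{n-a}\cdot Z_a)\ll\overline H(4n^2\lambda Q;Z_a)=\overline H(4n^2\lambda Q;Z_j)\ll\lambda^{n-j}(Q^{n-j}\cdot Z_j).
\]
We conclude from $\lambda^{j-a}\gg\lambda_{a+1}\cdots\lambda_j$ and the claim for $a$.
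\end{proof}

\section{Intersections and Subtori}\label{sec:torus}

We use coordinates $(z,x)$ on $G\times G$ and set $\beta(z,x)=xz^{-1}$. The diagonal copy of $Y\subset G$ is $\Delta_Y$. The results of Section \ref{sec:hilbert} apply to $G\times G$ with $2n$ in place of $n$. The next statement is in the spirit of Ax's Theorem and of the Jacobian arguments in \cite{BMZ07}. What matters for us is the degree bound.

\begin{proposition}\label{prop:torus}
Let $Q_1,Q_2\subset\IR^n$ be bodies and $Q=Q_1\times Q_2$. Let $Z,U\subset G$ be irreducible, and let $Y$ be a component of $Z\cap U$ of positive dimension. Assume that $Z$ is the only component containing $Y$ of the zero set of some polynomials of type $Q_1$. Assume the same for $U$ and $Q_2$. Then there are a subtorus $T\subset G$ and an irreducible $W$ with
\[
\Delta_Y\subset W\subset Z\times U,\qquad\beta(W)\subset T,\qquad\dim W=\dim Y+\dim T,
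\]
and
\[
(Q^{\dim W}\cdot W)\ll(Q_1^{\dim Z}\cdot Z)(Q_2^{\dim U}\cdot U).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:stable} to $\Delta_Y$ and $Q$ with $A=2n$. We get $1\le t\ll1$ and polynomials $f_1,\dots,f_k$ of type $tQ$, transversal along $\Delta_Y$, such that $W=Z(f_1,\dots,f_k)$ has the following property.
\begin{equation}\label{eq:closed}
\text{A polynomial of type $2ntQ$ that vanishes on $\Delta_Y$ vanishes on $W$.}
\end{equation}
This applies to the given equations of $Z$ and $U$, so $W\subset Z\times U$. Cutting $Z\times U$ along $W$ by $f_1,\dots,f_k$ ends with $W$. The degree of $Z\times U$ for $Q$ is a binomial coefficient times the product of the degrees of the factors. So (\ref{eq:bezout}) gives the degree bound.

Let $J$ be the matrix of derivatives of the $f_i$ along a basis of the Lie algebra of $\ker\beta$. Its minors have type $2ntQ$. By (\ref{eq:closed}), the generic ranks of $J$ on $W$ and on $\Delta_Y$ are equal. Fix a general point $y_0\in\Delta_Y$. Near $y_0$ the variety $W$ is smooth, and the kernel of the differential of $\beta|_W$ is the kernel of $J$. So $\beta|_W$ has constant rank $q$ there. It maps a small connected neighborhood of $y_0$ submersively onto a complex submanifold $S\ni1$ of dimension $q$. Near $y_0$ the fiber above $1$ is $\Delta_Y$, because $Y$ is a component of $Z\cap U$. Hence $q=\dim W-\dim Y$.

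Let $\mathfrak t$ be the tangent space of $S$ at $1$, and let $\omega$ be an invariant $1$-form on $G$ that vanishes on $\mathfrak t$. For $y\in\Delta_Y$ near $y_0$, the form $\beta^*\omega$ vanishes on the tangent space of $W$ at $y$. So
\[
df_1\wedge\cdots\wedge df_k\wedge\beta^*\omega
\]
vanishes at all points of $\Delta_Y$. In an invariant basis its coefficients are linear combinations of maximal Jacobian minors of $f_1,\dots,f_k$. These minors are all supported in one translate of $ktQ$. By (\ref{eq:closed}) the coefficients vanish on $W$. Therefore $\omega$ restricts to zero on $S$.

As this holds for all such $\omega$, the manifold $S$ agrees near $1$ with the image under $\exp$ of a neighborhood of $0$ in $\mathfrak t$. The Zariski closure $T$ of $\beta(W)$ is irreducible of dimension $q$. It is also the Zariski closure of $S$, hence of the group $\exp(\mathfrak t)$. So $T$ is a subtorus.
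\end{proof}

\section{Degree Lower Bounds}\label{sec:degree}

In this section $X\subset G$ is irreducible of dimension $r$ and defined over $\IC$. We fix $V\subset\IQ^n$ of dimension $s$ and use the notation (\ref{eq:K}).

\begin{proposition}\label{prop:curve}
There is $\gamma\ll d^e$, depending only on $n$, $e$, and $d$, such that $(B\cdot C)\le\gamma\,(P\cdot C)$ for every irreducible curve $C\subset X$ that meets $\Xs$.
\end{proposition}

Let $N\ge1$ be an integer with $N(P\cdot C)\le(B\cdot C)$. It suffices to prove $N\ll d^e$.

We compare two sets of minimal equations of $C$. For the body $K$ we call them $F_a$, with minima $\lambda_a$, and we put $Z_a=Z(F_1,\dots,F_a)$. For the body $B$ we call them $E_b$, with minima $\delta_b\ge1/2$, and we put $U_b=Z(E_1,\dots,E_b)$. Our assumption gives $(K\cdot C)\le2(B\cdot C)$. So Lemma \ref{lem:minima} yields
\begin{equation}\label{eq:twominima}
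\vol(K)\,\lambda_1\cdots\lambda_{n-1}\ll(B\cdot C),\qquad\delta_1\cdots\delta_{n-1}\ll(B\cdot C).
\end{equation}

\subsection{Equations of Low Degree}

Cut $X$ along $C$ by $E_1,\dots,E_{n-1}$. We get varieties $X_b\subset U_b$ with $X_{n-1}=C$. There are $r-1$ active indices, so the set $\mathcal I$ of idle indices has $n-r\ge m$ elements. Let $b_1<\cdots<b_m$ be the largest $m$ of them, and set
\[
D_i=\delta_{b_i},\qquad U^{(i)}=U_{b_i}.
\]
The next lemma contains all that we will use about $X$.

\begin{lemma}\label{lem:low}
We have
\begin{equation}\label{eq:idle}
D_1\cdots D_m\ll\prod_{b\in\mathcal I}\delta_b\ll d.
\end{equation}
If $T$ is a subtorus, then a general $p\in C$ satisfies
\begin{equation}\label{eq:Udim}
\dim_p(U^{(i)}\cap pT)\le\max\{m,\dim T\}-i\quad\text{for }1\le i\le m.
\end{equation}
\end{lemma}

\begin{proof}
B\'ezout's inequality gives $(B\cdot C)\ll d\prod_{b\notin\mathcal I}\delta_b$. Together with (\ref{eq:twominima}) and $\delta_b\ge1/2$ this proves (\ref{eq:idle}).

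The codimension of $X_b$ in $U_b$ is the number of idle indices greater than $b$. So $X_{b_i}$ has codimension $m-i$ in $U^{(i)}$, which is smooth at a general $p\in C$. Hence
\[
\dim_p(X\cap pT)\ge\dim_p(U^{(i)}\cap pT)-(m-i).
\]
For the given $T$, inequality (\ref{eq:oa}) holds at some point of $C$. By semicontinuity of the fiber dimension of $X\to G/T$, it holds at a general point of $C$. This gives (\ref{eq:Udim}).
\end{proof}

\subsection{Comparing the Two Sets of Equations}

We put $\lambda_0=0$.

\begin{lemma}\label{lem:proper}
There is $c_1=c_1(n)>0$ such that $\epsilon_i=(c_1dD_i^{r-1})^{-1}$ has the following property for $1\le i\le m$. If $0\le a\le n-1$ and $\lambda_a\le\epsilon_i$, then every component of $Z_a\cap U^{(i)}$ that contains $C$ has codimension at least $i$ in $Z_a$.
\end{lemma}

\begin{proof}
For $a=0$ this follows from $b_i\ge i$. Suppose that $a\ge1$ and that a component $Y\supset C$ has $\dim Y>\dim Z_a-i$. Write $\lambda=\lambda_a$ and $D=D_i$. We must show $\lambda dD^{r-1}\gg1$.

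Apply Proposition \ref{prop:torus} to $Z_a$, $U^{(i)}$, and $Y$ with $Q=\lambda K\times DB$. We get $T$ and $W$. Let $p\in C$ be general. The fiber of $W\to Z_a$ above $p$ lies in $\{p\}\times(U^{(i)}\cap pT)$. Its dimension at $(p,p)$ is at least
\[
\dim W-\dim Z_a>\dim T-i.
\]
By (\ref{eq:Udim}) we must have $\dim T<m$. Applying (\ref{eq:Udim}) again to fibers above $p$, we find for irreducible $W'$ and $i\le j\le m$ that
\begin{equation}\label{eq:Wdim}
\Delta_C\subset W'\subset W\cap(C\times U^{(j)})\quad\text{implies}\quad\dim W'\le1+m-j.
\end{equation}

We now cut $W$ along $\Delta_C$, first by $F_{a+1}(z),\dots,F_{n-1}(z)$. The polynomial $F_l(z)$ has type $(\lambda_l/\lambda)Q$, and $\lambda_l/\lambda\ge1$. So the degree for $Q$ is multiplied by at most $\prod_{l>a}\lambda_l/\lambda$. The resulting variety lies in $C\times U^{(i)}$ and has dimension at most $1+m-i$.

Next we cut by the $E_b(x)$ with $b_i<b\le b_m$. These have type $(\delta_b/D)Q$. By (\ref{eq:Wdim}), the dimension is at most $1+m-j$ once the index $b_j$ has been used. So we end with $\Delta_C$. A drop of the dimension from $k+1$ to $k$ requires $1\le k\le m-i$, and it occurs at an index $b\le b_{m+1-k}$. Hence this round multiplies the degree by at most $\prod_{j>i}D_j/D$. Altogether,
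\begin{multline*}
D(B\cdot C)\le(Q\cdot\Delta_C)\\
\ll\bigg(((\lambda K)^{n-a}\cdot Z_a)\prod_{l>a}\frac{\lambda_l}{\lambda}\bigg)\bigg(((DB)^{n-b_i}\cdot U^{(i)})\prod_{j>i}\frac{D_j}{D}\bigg).
\end{multline*}

We estimate the degrees of $Z_a$ and $U^{(i)}$ by B\'ezout's inequality, starting from $G$. By (\ref{eq:twominima}) the first factor is
\[
\ll\lambda^n\vol(K)\prod_{l=1}^{n-1}\frac{\lambda_l}{\lambda}\ll\lambda(B\cdot C).
\]
For the second factor note that $\delta_b\le D$ if $b\le b_i$. By (\ref{eq:idle}) it is
\[
\ll D^n\prod_{b\le b_i}\frac{\delta_b}{D}\prod_{j>i}\frac{D_j}{D}\le D^n\prod_{b\in\mathcal I}\frac{\delta_b}{D}\ll dD^r.
\]
Cancelling $D(B\cdot C)$ completes the proof.
\end{proof}

When $Z_a=C$, this lemma plays the role of the inequality of Brownawell and Masser \cite{BM} for vanishing sums of units.

\begin{proof}[Proof of Proposition \ref{prop:curve}]
After multiplying by monomials we may assume that the support of $E_b$ lies in $2\delta_bB$. For $i=1,\dots,m$ in turn, let $g_i$ be a general linear combination of $E_1,\dots,E_{b_i}$. It has type $2D_iB$.

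We claim that if $\lambda_a\le\epsilon_i$, then all components of $Z_a\cap\{g_1=\cdots=g_i=0\}$ that contain $C$ have codimension $i$ in $Z_a$. We argue by induction on $i$, using $\epsilon_1\ge\cdots\ge\epsilon_m$. The components through $C$ defined by $g_1,\dots,g_{i-1}$ have codimension $i-1$. By Lemma \ref{lem:proper} none of them lies in $U^{(i)}$. So none lies in the zero set of $E_1,\dots,E_{b_i}$. A general $g_i$ vanishes on none of these finitely many varieties, and the claim follows.

Cut $G$ along $C$ by $g_1,\dots,g_m$. By the claim for $a=0$, the result $Y_0$ has dimension $s$. Since $K\subset2NB$,
\[
(BK^{s-1}\cdot Y_0)\ll D_1\cdots D_m(B^{m+1}K^{s-1}\cdot G)\ll D_1\cdots D_mN^{s-1}.
\]
Now cut $Y_0$ along $C$ by $F_1,\dots,F_{n-1}$. We get $Y_a\subset Z_a$ with $Y_{n-1}=C$. There are $m$ idle indices, which we label $a_m<\cdots<a_1$. For $a=a_i$ the codimension of $Y_a$ in $Z_a$ is $i-1$. As $g_1,\dots,g_i$ vanish on $Y_a$, the claim shows $\lambda_{a_i}>\epsilon_i$.

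By (\ref{eq:twominima}) and B\'ezout's inequality,
\[
N^s\lambda_1\cdots\lambda_{n-1}\ll(B\cdot C)\ll D_1\cdots D_mN^{s-1}\prod_{a\text{ active}}\lambda_a.
\]
With (\ref{eq:idle}) we conclude
\[
N\ll\prod_{i=1}^m\frac{D_i}{\epsilon_i}\ll d^m(D_1\cdots D_m)^r\ll d^{m+r}=d^e.\qedhere
\]
\end{proof}

\subsection{Subvarieties of Any Dimension}

\begin{lemma}\label{lem:ratio}
Let $Y\subset X$ be irreducible of dimension $k\ge1$ and suppose that it meets $\Xs$. For every $N\ge1$, the body $K=B+NP$ satisfies
\[
(BK^{k-1}\cdot Y)\le\frac{\gamma}{N}(K^k\cdot Y).
\]
\end{lemma}

\begin{proof}
There are countably many subtori, so $Y\smallsetminus\Xs$ is a countable union of proper closed subsets of $Y$. We work on the toric variety of $K$. There $B$ and $P$ define nef $\IQ$-divisors, and a multiple of $K$ is very ample. Intersect the closure of $Y$ with $k-1$ very general members of this linear system. Every component of the resulting $1$-cycle meets $\Xs$. Proposition \ref{prop:curve} gives $(BK^{k-1}\cdot Y)\le\gamma(PK^{k-1}\cdot Y)$, and it remains to use $NP\subset K$.
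\end{proof}

\section{The Height on a Dense Open Set}

Siu's inequality was already the source of the height inequality in \cite{Hab09}. We use Yuan's arithmetic version \cite[Theorem 2.2]{Yu}, in the adelic form of \cite[Theorem 5.2.2]{YZ}. Let $\overline L$ and $\overline M$ be nef adelic $\IQ$-line bundles on a projective variety of dimension $r$ over a number field. If $\overline L^{r+1}>(r+1)\overline L^r\overline M$, then $\overline L-\overline M$ is big. In particular, $h_{\overline L}\ge h_{\overline M}$ on a dense open set.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
First fix $V$, and take $N=\lceil4r\gamma\rceil\ll d^e$ in (\ref{eq:K}). On the closure of $X$ let $\overline M$ be given by $2B$ with its canonical metric. Let $\overline L$ be given by $K$, with the archimedean metrics rescaled so that $h_{\overline L}=h_K+t$ for some $t>0$. In the absolute normalization we have $\overline L^{r+1}\ge(r+1)t(K^r\cdot X)$. Lemma \ref{lem:ratio} gives
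\[
\overline L^r\overline M=2h(B,K^r;X)+2rt(BK^{r-1}\cdot X)\le2h(K^{r+1};X)+\frac t2(K^r\cdot X).
\]
By (\ref{eq:zhang}), Yuan's condition holds for some $t\ll Nh(X)/d$. So $2h_B\le h_K+t$ on a dense open subset of $X$. In other words,
\[
h_B\le Nh_P+t.
\]

The real Grassmannian is compact, and its rational points are dense. So there are finitely many rational $V'$ of dimension $s$ such that for every $V$, one of the corresponding polytopes $P'$ lies in $P+\frac1{2N}B$. Let $U$ be the intersection of the open sets attached to these $V'$. On $U$ we have $h_B\le Nh_P+\frac12h_B+t$ for every $V$. The theorem follows from (\ref{eq:compare}).
\end{proof}

\section{The Height at Every Non-Anomalous Point}

We now prove Theorem \ref{thm:main}. Fix $V$ and $p\in\Xs(\Qbar)$. The integer $N$ in (\ref{eq:K}) will be chosen at the end. Set
\[
Q=dK,\qquad Q_i=(8n^2)^iQ\quad\text{for }0\le i\le r.
\]
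For an irreducible $Y\subset X$ of dimension $k$ over $\Qbar$ we define
\[
\Phi(Y)=h(B,Q^k;Y),\qquad\Psi(Y)=(BQ^{k-1}\cdot Y),
\]
with $\Psi(Y)=0$ if $k=0$. Thus $\Phi(\{p\})=h_B(p)$.

For an integer $\theta\ge-1$, consider the non-zero polynomials over $\Qbar$ of type $Q_i$ and height at most $\theta$ that vanish at $p$. Let $X_i(\theta)$ be their zero set in $X$. It shrinks as $i$ or $\theta$ grows, and $X_i(-1)=X$. As a set, $X$ is cut out by equations of degree at most $d$. So every component of $X_i(\theta)$ is $Q_i$-defined.

We call an irreducible $Y\ni p$ of dimension $k$ \emph{admissible} if it is a component of $X_{r-k}(\theta)$ for some $\theta$. Both $\{p\}$ and $X$ are admissible. The idea of keeping all degrees comparable during a descent was used for small points by Amoroso and Viada \cite{AV}.

\begin{lemma}\label{lem:descent}
If $Y\not=X$ is admissible, then there is an admissible $Y^*\supsetneq Y$ with $\Psi(Y)\ll\Psi(Y^*)$ and
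\[
\Phi(Y)\ll\Phi(Y^*)+dN\,\Psi(Y^*)+\frac\gamma Nh_K(p).
\]
\end{lemma}

\begin{proof}
Let $k=\dim Y$, and let $\theta\ge0$ be minimal such that $Y$ is a component of $X_{r-k}(\theta)$. By minimality we can choose components $Y_j$ of $X_{r-j}(\theta-1)$ for $k\le j\le r$ with
\[
Y\subsetneq Y_k\subset Y_{k+1}\subset\cdots\subset Y_r.
\]
Let $j$ be the least index with $\dim Y_j\le j$. It exists and exceeds $k$. Then $\dim Y_{j-1}\ge j$, so $Y^*=Y_j=Y_{j-1}$ has dimension $j$. Put $i=r-j$. The variety $Y^*$ is admissible and $Q_i$-defined, and
\begin{equation}\label{eq:inside}
Y^*\subset X_{i+1}(\theta-1).
\end{equation}

We use this inclusion to bound $\theta$. Let $H=H(Q_{i+1};Y^*)$. Since $B\subset Q_i$, we have $H\ge2$ and $4n^2Q_i+[0,1]^n\subset Q_{i+1}$. Lemma \ref{lem:hilbert}(ii) therefore gives $H\gg(Q^j\cdot Y^*)$. Counting lattice points gives $\log H\ll dN$.

Choose $H$ monomials with exponents in $Q_{i+1}$ that are linearly independent on $Y^*$. Their linear combinations that vanish at $p$ form a hyperplane in $\Qbar^H$. Its Euclidean height is at most $h_{Q_{i+1}}(p)+\frac12\log H$. By the absolute Siegel Lemma \cite[Lemme 4.7]{DP}, a subspace of dimension $l\ge1$ and Euclidean height $\eta$ contains a non-zero vector of Euclidean height at most $\eta/l+\frac12\log l+1$. We obtain a polynomial $f$ of type $Q_{i+1}$ that vanishes at $p$ but not on $Y^*$, with $h(f)\ll h_Q(p)/H+\log H$. By (\ref{eq:inside}) we have $h(f)>\theta-1$. Hence
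\[
\theta\ll\frac{h_Q(p)}{(Q^j\cdot Y^*)}+dN.
\]
As $p\in Y^*$, Lemma \ref{lem:ratio} gives $\Psi(Y^*)\le\frac{\gamma}{dN}(Q^j\cdot Y^*)$. With $h_Q=dh_K$ we find
\begin{equation}\label{eq:theta}
\theta\,\Psi(Y^*)\ll\frac\gamma Nh_K(p)+dN\,\Psi(Y^*).
\end{equation}

Finally, no irreducible subvariety that strictly contains $Y$ lies in $X_{r-k}(\theta)$. So we can cut $Y^*$ down to $Y$ by $j-k$ polynomials of type $Q_r$ and height at most $\theta$. Inequalities (\ref{eq:bezout}) and (\ref{eq:abezout}) give
\[
\Psi(Y)\ll\Psi(Y^*),\qquad\Phi(Y)\ll\Phi(Y^*)+\theta\,\Psi(Y^*).
\]
The lemma follows from (\ref{eq:theta}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Starting from $\{p\}$, we reach $X$ after at most $r$ applications of Lemma \ref{lem:descent}. So
\[
h_B(p)\ll\Phi(X)+dN\,\Psi(X)+\frac\gamma Nh_K(p).
\]
Since $Q\subset2dNB$, the inequalities (\ref{eq:zhang}) give $\Phi(X)\ll(dN)^rh(X)$ and
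\[
dN\,\Psi(X)\ll(dN)^rd\ll(dN)^rh(X).
\]
Thus there is $c_2=c_2(n)$ with
\[
h_B(p)\le c_2\Big((dN)^rh(X)+\frac\gamma Nh_B(p)+\gamma\,h_P(p)\Big).
\]
Take $N=\lceil2c_2\gamma\rceil\ll d^e$ and move the middle term to the left. Now (\ref{eq:main}) follows from (\ref{eq:compare}). For the last assertion note that $r(e+1)\le(n-1)(n+1)$.
\end{proof}

\appendix
\section{Examples of Large Height}

Here we prove Theorem \ref{thm:lower}. It is enough to treat $s=r$, where $e=n$ and $m=n-r$. Indeed, in general we take an example in $\Gm^e$, embed $\Gm^e$ in $G$ by the first $e$ coordinates, and replace $V$ by $V\oplus\IQ^{n-e}$. Condition (\ref{eq:oa}) is inherited because $e-r=n-s$. The degree does not change, and by Zhang's inequality the height changes by a bounded factor.

\subsection{A Lattice}

Let $D$ be an integer that is large in terms of $n$, and put $t=D^{n-1}$. In terms of the standard basis $\mathbf e_1,\dots,\mathbf e_n$ we set
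\[
w_j=\mathbf e_{j+1}\quad(1\le j<m),\qquad w_m=\sum_{i=m+1}^nD^{i-m-1}\mathbf e_i,
\]
and
\[
v_0=\sum_{i=1}^nD^{i-1}\mathbf e_i,\qquad v_j=tw_j-w_{j+1}\quad(1\le j<m),\qquad v_m=w_1.
\]
Then $v_0,\dots,v_m$ generate the same lattice as $\mathbf e_1,w_1,\dots,w_m$. This lattice is primitive and has covolume $\asymp D^{r-1}$. As $D\to\infty$, the vectors $v_0/t,\dots,v_{m-1}/t$ tend to distinct standard basis vectors. So $|v_0\wedge\cdots\wedge v_{m-1}|\asymp t^m$.

Let $V\subset\IQ^n$ be the orthogonal complement of $v_0,\dots,v_{m-1}$. It has dimension $r$. The orthogonal projection $v^*$ of $v_m$ to $V$ has length $\asymp D^{r-1}/t^m$. Therefore
\begin{equation}\label{eq:thin}
t/|v^*|\asymp D^{nm}.
\end{equation}

\subsection{A Curve and a Variety Containing It}

For $v\in\IZ^n$ let $z\mapsto z^v\in G$ be the corresponding cocharacter. By primitivity,
\[
\phi(z)=\prod_{j=0}^m(z-j)^{v_j}
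\]
is a closed immersion of $\mathbf A^1\smallsetminus\{0,\dots,m\}$. Its image $C$ has degree $\ll t$.

The order of $x^u\circ\phi$ at $0$ is $\langle u,v_0\rangle$. These orders are distinct for $u\in\{0,\dots,D-1\}^n$. So $C$ lies on no hypersurface of degree less than $D$, and all its minima for $B$ are $\gg D$. By Lemma \ref{lem:minima} they are all $\ll D$. Hence there are ordinary polynomials $E_1,\dots,E_{n-1}$ of degree $\ll D$ that are transversal along $C$. Since $C$ is defined over $\IQ$, we may take them with rational coefficients.

Choose an algebraic number $z_0$ of degree greater than $m$ such that the $dE_j$ are independent at $p_0=\phi(z_0)$. We identify tangent spaces with subspaces of the Lie algebra. The tangent line $\tau$ of $C$ at $p_0$ is spanned by $\sum_jv_j/(z_0-j)$. The coefficients $1/(z_0-j)$ are linearly independent over $\IQ$. So a rational subspace that contains $\tau$ has dimension at least $m+1$.

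Next choose $L\subset\Qbar^n$ of dimension $r$ with $\tau\subset L$, such that $L/\tau$ meets every subspace of $\Qbar^n/\tau$ defined over $\IQ(z_0)$ in the least possible dimension. Such an $L$ exists. In a standard chart of the Grassmannian, each of these conditions follows from the non-vanishing of a non-zero polynomial over $\IQ(z_0)$ of degree at most one in each variable. So square roots of distinct large primes can serve as coordinates.

Take $m$ linear combinations of the $E_j$ whose differentials at $p_0$ have common kernel $L$. Let $X$ be the component through $p_0$ of their zero set. It has dimension $r$, contains $C$, and has tangent space $L$ at $p_0$. Moreover,
\[
D\le d=\deg(X)\ll D^m.
\]

Let $T$ be a subtorus with Lie algebra $\mathfrak t$. If $\tau\not\subset\mathfrak t$, then our choice of $L$ gives $\dim(L\cap\mathfrak t)\le\max\{0,\dim T-m\}$. If $\tau\subset\mathfrak t$, then $\dim T\ge m+1$ and $\dim(L\cap\mathfrak t)=\dim T-m$. Hence $p_0\in X^{\rm oa}$. As $X^{\rm oa}$ is open \cite{BMZ07}, it contains all but finitely many points of $C$.

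\subsection{The Points}

Let $k$ be a large integer with $kv^*\in\IZ^n$, and put $p=\phi(m+2^k)\in X^{\rm oa}$. The last coordinate of $v_0$ is $t$. Those of $v_1,\dots,v_m$ are at most $t/D$ in absolute value. So $h(p)\gg tk$. For $u\in V\cap\IZ^n$ we have
\[
p^u=2^{k\langle u,v_m\rangle}=2^{k\langle u,v^*\rangle}.
\]
Thus $h_V(p)\ll k|v^*|$. Part (i) follows from (\ref{eq:thin}) and $D^{nm}\gg d^n$.

For (ii) let $a=2^{-kv^*}$ and $Y=aX$. Then $ap\in Y^{\rm oa}\cap G^{[r]}$. We have $h(a)\ll k|v^*|$, and so $h(ap)\gg tk$. For large $k$, Zhang's inequality gives
\[
h(Y)\ll h(X)+d\,h(a)\ll dk|v^*|.
\]
By (\ref{eq:thin}) we conclude $h(ap)\gg d^{n-1}h(Y)$.\qed

\end{document}
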